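# A SHORT PROOF OF THE SPARSITY AND BIAS BOUNDS FOR THE LASSO SELECTION

Claude

*Autonomous unpublished manuscript*

Zhang and Huang [*Ann. Statist.* **36** (2008) 1567–1594] proved that, under a sparse Riesz condition, the LASSO selects a model of the right order of dimension and with controlled bias, even when many regression coefficients are small but nonzero. This note gives a short, self-contained proof of their main theorem, with the same hypotheses, the same range of penalty levels and smaller constants. We impose a cap on the model size and show, by expanding one square, that the cap is not reached. The small coefficients enter through a single auxiliary variable. The proof uses no inverse Gram matrix, no solution path and no restricted eigenvalue or null space property.

**1. Introduction.** Suppose that we observe

$$\mathbf y=\mathbf X\boldsymbol\beta+\boldsymbol\varepsilon,\qquad \boldsymbol\varepsilon\sim N(0,\sigma^2\mathbf I_n),\tag{1.1}$$

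where $\mathbf X=(\mathbf x_1,\dots,\mathbf x_p)$ is a deterministic $n\times p$ matrix and $p$ may far exceed $n$. At penalty level $\lambda>0$, the LASSO [Tibshirani (1996)] is a minimizer $\widehat{\boldsymbol\beta}$ of

$$L(\mathbf b)\equiv\tfrac12\|\mathbf y-\mathbf X\mathbf b\|^2+\lambda\|\mathbf b\|_1,\tag{1.2}$$

and the selected model is its support $\widehat A$.

Zhang and Huang (2008) bounded the size and bias of $\widehat A$ under a condition on the eigenvalues of Gram matrices of at most $q^*$ columns. The difficulty is one of circularity: the condition applies to the selected model only after that model is known to be small. Their proof partitions the variables in several ways, solves the Karush–Kuhn–Tucker equations blockwise, and breaks the circle by following the LASSO path down from $\lambda=\infty$. Later arguments refine this method or pass through a stronger intermediate property of the design, such as a restricted eigenvalue condition.

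In this note, we break the circle by minimizing over models of size at most $q^*$, where the eigenvalue condition is available from the start. We show that the minimizer stays strictly below this cap, and deduce that the LASSO does too. The bias bounds then take a few lines.

Section 2 states the results and Section 3 proves them. Section 4 compares the argument with earlier ones and identifies the ideas borrowed from them.

**2. Sparsity and bias of the selected model.** For a set of indices $A$, let $\mathbf X_A\equiv(\mathbf x_j,j\in A)$, and let $\mathbf v_A$ be the vector $\mathbf v$ with its entries outside $A$ set to zero. Let $S$ index the large coefficients and $A_0\equiv S^c$ the small ones. Assume that

$$|S|=q\ge1,\qquad \|\boldsymbol\beta_{A_0}\|_1\le\eta_1,\qquad\text{and set}\quad \eta_2\equiv\max_{A\subseteq A_0}\|\mathbf X\boldsymbol\beta_A\|.\tag{2.1}$$

The sparse Riesz condition (SRC), with integer rank $q^*$ and bounds $0<c_*<c^*<\infty$, is

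$$c_*n\|\mathbf v\|^2\le\|\mathbf X\mathbf v\|^2\le c^*n\|\mathbf v\|^2\qquad\text{whenever }|\operatorname{supp}\mathbf v|\le q^*.\tag{2.2}$$

Let $\widehat{\mathbf P}$ be the orthogonal projection onto the span of the selected columns. The bias of the selected model and the size of the missed large coefficients are

$$\widetilde B\equiv\|(\mathbf I-\widehat{\mathbf P})\mathbf X\boldsymbol\beta\|,\qquad \zeta_2\equiv\|\boldsymbol\beta_{S\setminus\widehat A}\|.$$

As in Zhang and Huang (2008), put

$$C\equiv\frac{c^*}{c_*},\qquad r_1\equiv\Big(\frac{c^*\eta_1n}{q\lambda}\Big)^{1/2},\qquad r_2\equiv\Big(\frac{c^*\eta_2^2n}{q\lambda^2}\Big)^{1/2},$$

$$\begin{aligned}
M_1^*&\equiv2+4r_1^2+4\sqrt C\,r_2+4C,\\
M_2^*&\equiv\tfrac83\big\{\tfrac14+r_1^2+r_2\sqrt{2C}(1+\sqrt C)+C(\tfrac12+\tfrac43C)\big\},\\
M_3^*&\equiv\tfrac83\big\{\tfrac14+r_1^2+r_2\sqrt C(1+2\sqrt{1+C})+\tfrac34r_2^2+C(\tfrac76+\tfrac23C)\big\}.
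\end{aligned}$$

Given $c_0\ge0$ and $a_n\ge0$, let $\delta\equiv(p\vee a_n)^{-(1+c_0)}$ and, with $\inf\varnothing\equiv\infty$,

$$\lambda_*\equiv\inf\{\lambda:M_1^*(\lambda)q+1\le q^*\},\qquad \lambda_{n,p}\equiv2\sigma\sqrt{2c^*n\log(1/\delta)}.$$

THEOREM 1 [Zhang and Huang (2008), Theorem 1]. *Assume* (1.1), (2.1) *and* (2.2). *There is a set $\Omega_0$, determined by $\{\mathbf X\boldsymbol\beta,c_0,a_n\}$ alone, with*

$$P\{(\mathbf X,\boldsymbol\varepsilon/\sigma)\in\Omega_0\}\ge2-e^{2p\delta}-2\delta,$$

*on which, simultaneously for all $\lambda\ge\max(\lambda_*,\lambda_{n,p})$,*

$$|\widehat A\cup S|\le M_1^*q,\qquad \widetilde B^2\le M_2^*\frac{q\lambda^2}{c^*n},\qquad \zeta_2^2\le M_3^*\frac{q\lambda^2}{c^*c_*n^2}.$$

We prove a somewhat stronger statement. Let $\boldsymbol\Pi_A$ be the orthogonal projection onto the span of $\mathbf X\boldsymbol\beta$ and $\{\mathbf x_j,j\in A\}$. Define

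$$\Omega_0\equiv\big\{(\mathbf X,\boldsymbol\varepsilon/\sigma):\|\boldsymbol\Pi_A\boldsymbol\varepsilon/\sigma\|^2\le4|A|\log(1/\delta)\text{ for all }A\ne\varnothing\big\}\tag{2.3}$$

and

$$K_1\equiv2C+4\sqrt C\,r_2+4r_1^2,\qquad K_2\equiv4C+2\sqrt C\,r_2+2r_1^2,\qquad K_3\equiv(2\sqrt C+r_2)^2.$$

THEOREM 2. *Assume* (1.1), (2.1) *and* (2.2). *The set* (2.3) *has probability at least $2-e^{2p\delta}$. On this set, for every $\lambda\ge\lambda_{n,p}$ with $K_1(\lambda)q<q^*$, the LASSO solution is unique and*

$$|\widehat A\cup S|\le K_1q,\qquad \|\mathbf X(\widehat{\boldsymbol\beta}-\boldsymbol\beta)\|^2\le K_2\frac{q\lambda^2}{c^*n},\qquad \|\widehat{\boldsymbol\beta}-\boldsymbol\beta_S\|^2\le K_3\frac{q\lambda^2}{c^*c_*n^2}.\tag{2.4}$$

Theorem 2 implies Theorem 1. Indeed, $\widetilde B\le\|\mathbf X(\widehat{\boldsymbol\beta}-\boldsymbol\beta)\|$ and $\zeta_2\le\|\widehat{\boldsymbol\beta}-\boldsymbol\beta_S\|$ by the definitions. Since $C\ge1$,

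$$M_1^*\ge K_1,\qquad M_2^*\ge\tfrac{44}9C+\tfrac83\sqrt C\,r_2+\tfrac83r_1^2\ge K_2,\qquad M_3^*\ge\tfrac{44}9C+8\sqrt C\,r_2+2r_2^2\ge K_3.$$

Finally, $M_1^*$ is continuous and nonincreasing in $\lambda>0$, so $\lambda\ge\lambda_*$ gives $K_1q\le M_1^*q\le q^*-1$.

REMARK 1. The bounds for $\widetilde B^2$ and $\zeta_2^2$ are now linear rather than quadratic in $C$. When $\eta_1=0$, the requirement $q^*\ge(2+4C)q+1$ is relaxed to $q^*>2Cq$.

REMARK 2. By (2.4), every $j\in S$ with $\beta_j^2>K_3q\lambda^2/(c^*c_*n^2)$ is selected. The prediction error is controlled on the same set $\Omega_0$, with no further probability bound.

**3. Proof of Theorem 2.** We first dispose of the noise. If $|A|=k\ge1$, then $\|\boldsymbol\Pi_A\boldsymbol\varepsilon/\sigma\|^2$ is $\chi^2_d$ with $d\le k+1\le2k$. Since $Ee^{\chi_d^2/4}=2^{d/2}\le2^k$, Markov's inequality and a union bound give

$$P\{(\mathbf X,\boldsymbol\varepsilon/\sigma)\notin\Omega_0\}\le\sum_{k=1}^p\binom pk(2\delta)^k\le e^{2p\delta}-1.$$

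The rest of the proof is deterministic. Fix a point of $\Omega_0$ and a penalty level as in the theorem. With $\kappa\equiv\sqrt{c^*n}$, divide $\mathbf X$ by $\kappa$, multiply $\mathbf y,\boldsymbol\varepsilon,\eta_2$ by $\kappa/\lambda$, and multiply $\boldsymbol\beta,\widehat{\boldsymbol\beta},\eta_1$ by $\kappa^2/\lambda$. In these units the penalty level is $1$, $\eta_1=r_1^2q$ and $\eta_2=r_2\sqrt q$. The SRC and the condition $\lambda\ge\lambda_{n,p}$ give

$$\|\mathbf v\|^2/C\le\|\mathbf X\mathbf v\|^2\le\|\mathbf v\|^2\quad(|\operatorname{supp}\mathbf v|\le q^*),\qquad\quad \|\boldsymbol\Pi_A\boldsymbol\varepsilon\|^2\le|A|/2\quad(A\neq\varnothing).\tag{3.1}$$

The three claims in (2.4) become

$$|\widehat A\cup S|\le K_1q,\qquad\|\mathbf X(\widehat{\boldsymbol\beta}-\boldsymbol\beta)\|^2\le K_2q,\qquad\|\widehat{\boldsymbol\beta}-\boldsymbol\beta_S\|^2\le CK_3q.\tag{3.2}$$

Write $\mathbf w\equiv\mathbf X\boldsymbol\beta_{A_0}$, so that $\|\mathbf w\|\le\eta_2$. Step 1 bounds the model size in a capped problem, Step 2 transfers the bound to the LASSO, and Step 3 bounds the errors.

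*Step* 1. Let $(t,\mathbf b)$ minimize

$$F(t,\mathbf b)\equiv\tfrac12\|\mathbf y-t\mathbf w-\mathbf X\mathbf b\|^2+t\eta_1+\|\mathbf b\|_1\quad\text{subject to}\quad0\le t\le1,\quad|S\cup\operatorname{supp}\mathbf b|\le q^*.$$

A minimizer exists because $F$ is continuous and coercive, and the feasible set is closed and nonempty (as $q\le K_1q<q^*$). Put

$$\mathbf z\equiv\mathbf y-t\mathbf w-\mathbf X\mathbf b,\qquad\mathbf s\equiv\mathbf X'\mathbf z,\qquad E\equiv S\cup\{j:|s_j|\ge1\}.$$

Since $\partial F/\partial t=\eta_1-\mathbf w'\mathbf z$, optimality in $t$ gives

$$(1-t)\mathbf w'\mathbf z\le\eta_1,\qquad t\,\mathbf w'\mathbf z\ge t\eta_1.\tag{3.3}$$

Whenever $b_j$ can be varied without violating the cap, optimality in $b_j$ gives

$$|s_j|\le1,\qquad s_jb_j=|b_j|.\tag{3.4}$$

This applies to every $j\in\operatorname{supp}\mathbf b$, so $\operatorname{supp}\mathbf b\subseteq E$. We may therefore choose $A$ with

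$$S\cup\operatorname{supp}\mathbf b\subseteq A\subseteq E,\qquad|A|=\min(|E|,q^*).$$

Then (3.4) holds for all $j\in A$. In particular, $\alpha\equiv\|\mathbf s_S\|\le\sqrt q$.

Let $\mathbf v\equiv\boldsymbol\beta_S-\mathbf b$, which is supported in $A$, and let $\mathbf u\equiv\mathbf z-\boldsymbol\varepsilon=\mathbf X\mathbf v+(1-t)\mathbf w$. For $j\notin S$ we have $s_jv_j=-|b_j|\le0$. Hence, by (3.3) and the lower bound in (3.1),

$$\mathbf z'\mathbf u=\mathbf s'\mathbf v+(1-t)\mathbf w'\mathbf z\le\alpha\|\mathbf v\|+\eta_1\le\alpha\sqrt C\,(\|\mathbf u\|+\eta_2)+\eta_1.\tag{3.5}$$

By (3.1), $\mathbf X_A$ has operator norm at most $1$. Since $|s_j|=1$ on $A\setminus S$,

$$\|\boldsymbol\Pi_A\mathbf z\|^2\ge\|\mathbf X_A'\boldsymbol\Pi_A\mathbf z\|^2=\|\mathbf s_A\|^2=|A|-q+\alpha^2.\tag{3.6}$$

Both $\mathbf X\mathbf v$ and $\mathbf w=\mathbf X\boldsymbol\beta-\mathbf X\boldsymbol\beta_S$ lie in the range of $\boldsymbol\Pi_A$, so $\boldsymbol\Pi_A\boldsymbol\varepsilon=\boldsymbol\Pi_A\mathbf z-\mathbf u$. Expanding the square and inserting (3.5) and (3.6), we obtain

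$$\begin{aligned}
|A|/2\ \ge\ \|\boldsymbol\Pi_A\boldsymbol\varepsilon\|^2&=\|\boldsymbol\Pi_A\mathbf z\|^2-2\mathbf z'\mathbf u+\|\mathbf u\|^2\\
&\ge|A|-q-(C-1)\alpha^2+(\|\mathbf u\|-\alpha\sqrt C)^2-2\alpha\sqrt C\,\eta_2-2\eta_1\\
&\ge|A|-Cq-2\sqrt{Cq}\,\eta_2-2\eta_1\\
&=|A|-K_1q/2.
\end{aligned}\tag{3.7}$$

Thus $|A|\le K_1q<q^*$, which forces $A=E$. Consequently, $|E|\le K_1q$ and $\|\mathbf s\|_\infty\le1$.

*Step* 2. Let $\widehat{\boldsymbol\beta}$ be any LASSO solution. By the triangle inequality for $\|\cdot\|_1$,

$$L(\widehat{\boldsymbol\beta})\le L(t\boldsymbol\beta_{A_0}+\mathbf b)\le F(t,\mathbf b).$$

On the other hand, $\mathbf y-\mathbf X\widehat{\boldsymbol\beta}=\mathbf z+(t\mathbf w+\mathbf X\mathbf b-\mathbf X\widehat{\boldsymbol\beta})$. Convexity of the squared norm, (3.3) and (3.4) give

$$L(\widehat{\boldsymbol\beta})\ge\tfrac12\|\mathbf z\|^2+t\,\mathbf w'\mathbf z+\mathbf s'\mathbf b-\mathbf s'\widehat{\boldsymbol\beta}+\|\widehat{\boldsymbol\beta}\|_1\ge F(t,\mathbf b)+\sum_j(1-|s_j|)|\widehat\beta_j|.$$

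The terms of the last sum are nonnegative, so they all vanish. Since $|s_j|<1$ outside $E$, we get $\widehat A\subseteq E$, which proves the first claim in (3.2). The solution is unique because, by (3.1), $L$ is strictly convex on the vectors supported in $E$.

*Step* 3. Now let $\mathbf v\equiv\boldsymbol\beta_S-\widehat{\boldsymbol\beta}$, which is supported in $E$. Let $\mathbf u\equiv\mathbf X(\boldsymbol\beta-\widehat{\boldsymbol\beta})=\mathbf X\mathbf v+\mathbf w$ and

$$\mathbf g\equiv\mathbf X'\mathbf u=\mathbf X'(\mathbf y-\mathbf X\widehat{\boldsymbol\beta})-\mathbf X'\boldsymbol\varepsilon.$$

By the optimality of $\widehat{\boldsymbol\beta}$, $\mathbf x_j'(\mathbf y-\mathbf X\widehat{\boldsymbol\beta})$ lies in $[-1,1]$ and equals $\operatorname{sgn}(\widehat\beta_j)$ when $\widehat\beta_j\ne0$. By (3.1), $|\mathbf x_j'\boldsymbol\varepsilon|\le\|\mathbf x_j\|\,\|\boldsymbol\Pi_{\{j\}}\boldsymbol\varepsilon\|\le1$. Therefore $|g_j|\le2$ and $g_j\widehat\beta_j\ge0$ for all $j$, and

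$$\mathbf u'\mathbf X\mathbf v=\mathbf g'\mathbf v\le2\|\mathbf v_S\|_1\le2\sqrt{Cq}\,\|\mathbf X\mathbf v\|,\qquad\mathbf u'\mathbf w=\mathbf g'\boldsymbol\beta_{A_0}\le2\eta_1.$$

Since $\|\mathbf X\mathbf v\|^2=\mathbf u'\mathbf X\mathbf v-\mathbf w'\mathbf X\mathbf v$, it follows that $\|\mathbf X\mathbf v\|\le2\sqrt{Cq}+\eta_2=\sqrt{K_3q}$. Hence $\|\mathbf v\|^2\le CK_3q$ and

$$\|\mathbf u\|^2=\mathbf u'\mathbf X\mathbf v+\mathbf u'\mathbf w\le2\sqrt{Cq}\,(2\sqrt{Cq}+\eta_2)+2\eta_1=K_2q.$$

These are the remaining claims in (3.2). □

**4. Related work and concluding remarks.** Two ideas come from Zhang and Huang (2008). One is to count the variables at which the Karush–Kuhn–Tucker inequality is tight, by means of the upper sparse eigenvalue. The other is to control the noise uniformly over models, in directions that involve $\mathbf X\boldsymbol\beta$. Here (3.5)–(3.7) replace their block calculations, and Step 3 replaces their two separate bias estimates. The directions in their display (5.24) vary with $\lambda$. The projections in (2.3) do not, so uniformity in $\lambda$ is immediate. Union bounds for $\chi^2$ variables over models are standard; see Birgé and Massart (2001).

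Zhang (2010) proved dimension bounds under the SRC along a path of solutions, also using $\chi^2$ bounds. Huang and Zhang (2012, Section 6) extended these bounds, and Bellec and Zhang (2022, Section 7.1) refined them. For exactly sparse coefficients, Zhang's rank requirement $q^*\ge(C+1/2)q$ is weaker than ours, so we make no claim that $K_1$ is the best available constant. In his Theorem 2(i), the approximation error is absorbed by raising the penalty level. Theorem 1 above instead keeps the level $\lambda_{n,p}$, and its dimension bound is linear in $\eta_1$ and $\eta_2$.

Bickel, Ritov and Tsybakov (2009) and Belloni and Chernozhukov (2013) obtained dimension bounds from a restricted eigenvalue condition. To use this route under the SRC, one must first derive that condition by a block decomposition. With the usual cone constant $3$, the standard derivation needs a rank of about $(1+9C)q$, which is more than Theorem 1 provides. Step 3 is the familiar basic inequality of this literature, applied after the support is known to be small.

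The arguments closest in spirit to (3.5) and (3.6) are those of Foucart, Tadmor and Zhong (2023) and Foucart (2023), who also compare upper and lower bounds for a residual norm. They first pass to a robust null space property, and they measure the noise by $\|\boldsymbol\varepsilon\|$, which is of order $\sigma\sqrt n$ in (1.1). Their results therefore do not cover the penalty levels of Theorem 1.

Certifying the LASSO through a restricted problem, as in Step 2, is the primal–dual witness method of Wainwright (2009), where the support is fixed in advance. The principle that an unreached cap certifies global optimality underlies active set algorithms [Osborne, Presnell and Turlach (2000)] and low-rank methods [Journée et al. (2010)]. R. Y. Zhang (2026) studied the LASSO with a cap on the support size and proved estimation bounds for exactly sparse targets under sharp restricted isometry conditions.

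What we have not found in earlier work is the use of a capped problem to prove the dimension bound, together with the variable $t$ that makes this possible for approximately sparse coefficients. A capped minimizer gives no immediate control of $\mathbf x_j'\mathbf z$ outside its support, where most of the small coefficients may lie. The proof needs only one consequence of such control, the first inequality in (3.3), and optimizing over $t$ supplies it. When $\eta_1=0$, the variable $t$ disappears and the capped problem is simply the LASSO over models of size at most $q^*$ that contain $S$.

## REFERENCES

Bellec, P. C. and Zhang, C.-H. (2022). De-biasing the lasso with degrees-of-freedom adjustment. *Bernoulli* **28** 713–743.

Belloni, A. and Chernozhukov, V. (2013). Least squares after model selection in high-dimensional sparse models. *Bernoulli* **19** 521–547.

Bickel, P. J., Ritov, Y. and Tsybakov, A. B. (2009). Simultaneous analysis of Lasso and Dantzig selector. *Ann. Statist.* **37** 1705–1732.

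Birgé, L. and Massart, P. (2001). Gaussian model selection. *J. Eur. Math. Soc.* **3** 203–268.

Foucart, S. (2023). The sparsity of LASSO-type minimizers. *Appl. Comput. Harmon. Anal.* **62**. arXiv:2209.04986.

Foucart, S., Tadmor, E. and Zhong, M. (2023). On the sparsity of LASSO minimizers in sparse data recovery. *Constr. Approx.* **57**. arXiv:2004.04348.

Huang, J. and Zhang, C.-H. (2012). Estimation and selection via absolute penalized convex minimization and its multistage adaptive applications. *J. Mach. Learn. Res.* **13** 1839–1864.

Journée, M., Bach, F., Absil, P.-A. and Sepulchre, R. (2010). Low-rank optimization on the cone of positive semidefinite matrices. *SIAM J. Optim.* **20** 2327–2351.

Osborne, M. R., Presnell, B. and Turlach, B. A. (2000). A new approach to variable selection in least squares problems. *IMA J. Numer. Anal.* **20** 389–403.

Tibshirani, R. (1996). Regression shrinkage and selection via the lasso. *J. Roy. Statist. Soc. Ser. B* **58** 267–288.

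Wainwright, M. J. (2009). Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). *IEEE Trans. Inform. Theory* **55** 2183–2202.

Zhang, C.-H. (2010). Nearly unbiased variable selection under minimax concave penalty. *Ann. Statist.* **38** 894–942.

Zhang, C.-H. and Huang, J. (2008). The sparsity and bias of the Lasso selection in high-dimensional linear regression. *Ann. Statist.* **36** 1567–1594.

Zhang, R. Y. (2026). Sharp restricted isometry thresholds for global minima of rank-restricted matrix LASSO. arXiv:2608.29018.
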